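\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\Z{\mathcal Z}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\id{\mathrm{id}}
\def\Ad{\mathop{\mathrm{Ad}}}

\begin{document}

\title[Cancellation theorems for unitary orbits]{Cancellation theorems for distances between unitary orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kaplansky's second test problem for approximate unitary equivalence. We prove that a unital separable $\Z$-stable $C^*$-algebra passes the test with multiplicity $k$ if and only if it absorbs the UHF algebra $M_{k^\infty}$. For $N\times N$ matrices, we prove that $k$-fold amplification shrinks the distance between unitary orbits by a factor at most polynomial in~$N$, and that a factor linear in $N$ does occur.
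\end{abstract}

\maketitle

\section{Introduction}

Given an element $a$ of a unital $C^*$-algebra $A$, its $k$-fold amplification is the block diagonal matrix $a^{(k)}=a\oplus\dots\oplus a$ in $M_k(A)$. Kaplansky's second test problem~\cite{Ka} asks whether two objects with equivalent doubles are equivalent. For unitary equivalence the answer is yes in $B(H)$, by Kadison and Singer~\cite{KS}, and in every von Neumann algebra, by Azoff~\cite{Az}.

Unitary orbits in a $C^*$-algebra need not be closed, so it is natural to consider the distance $d_k(a,b)$ between the unitary orbits of $a^{(k)}$ and~$b^{(k)}$. In $B(H)$, the equality $d_2(a,b)=0$ implies $d_1(a,b)=0$, see~\cite[Proposition~4.4]{MRTZ}. Marcoux, Sarkowicz and Zhang~\cite[Questions~1.1--1.3]{MSZ} posed three questions for a general~$A$. Does $d_k=0$ imply $d_1=0$? When is $d_k=d_1$? Is $d_k$ non-increasing in~$k$? They showed that absorbing a suitable UHF algebra is sufficient for $d_k=d_1$. They also showed that all three properties can fail, and found $K$-theoretic obstructions in the purely infinite case.

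For matrices, $d_k=0$ does imply $d_1=0$. However, Marcoux and Zhang~\cite[Theorem~5.1]{MZ} proved that there exist matrices with $d_k<d_1$, and the problem of finding explicit ones is left open in~\cite{MSZ}. We know of no earlier bound for the ratio $d_1/d_k$ in matrix algebras. For similarity in place of unitary equivalence, a uniform estimate in each fixed matrix size is obtained by compactness in~\cite{Ao}.

We answer the three questions for all unital separable $C^*$-algebras that absorb the Jiang--Su algebra~$\Z$, with no assumption of simplicity or nuclearity. Each of the first two properties is equivalent to $A\cong A\otimes M_{k^\infty}$ (Theorem~\ref{thm_Z}), and the third is equivalent to absorbing the universal UHF algebra (Corollary~\ref{cor_mono}). For matrix algebras, we show that the least constant $\Lambda_k(N)$ with $d_1\le\Lambda_k(N)\,d_k$ on $M_N$ grows polynomially (Theorem~\ref{thm_matrix}). For example,
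\[
  cN\le\Lambda_2(N)\le CN^{2.71},
\]
where the lower bound is for odd~$N$. We do not determine the exact exponent.

In Section~\ref{sec_prelim} we fix notation and recall the facts about $\Z$ that we need.

In Section~\ref{sec_test} we construct test elements from the dimension drop algebra. They include explicit matrices with $d_2<d_1$ (Example~\ref{ex_199}) and counterexamples in~$\Z$ and in reduced free group $C^*$-algebras (Corollary~\ref{cor_free}).

In Section~\ref{sec_cancel} we prove the two main theorems. The matrix bound is obtained in two stages. First, a transfer function cancels a common direct summand with no average loss in the trace norm. Second, we apply this operation to $k$ copies of an approximate intertwiner, and repeat until a single matrix entry of the intertwiner is close to a unitary.

\section{Preliminaries}\label{sec_prelim}

\subsection{Unitary orbits and amplifications}

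We write $M_k$ for the complex $k\times k$ matrices. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The last two are not normalized. Throughout, $k\ge2$.

\begin{definition}
For elements $a,b$ of a unital $C^*$-algebra $A$ and $l\ge1$, put
\[
  d_l(a,b)=\inf\bigl\{\|ua^{(l)}u^*-b^{(l)}\|\colon u\in M_l(A)\text{ unitary}\bigr\}.
\]
We say that $A$ \emph{passes the test with multiplicity $k$} if $d_k(a,b)=0$ implies $d_1(a,b)=0$ for all $a,b\in A$.
\end{definition}

Clearly $d_l\le d_1$. For $*$-homomorphisms $\varphi,\psi\colon C\to A$ with $C$ separable, we write $\varphi\approx\psi$ if there are unitaries $u_j\in A$ with $u_j\varphi(c)u_j^*\to\psi(c)$ for all $c\in C$. If $\varphi$ and $\psi$ are unital and $c$ generates $C$ as a unital $C^*$-algebra, then $\varphi\approx\psi$ if and only if $d_1(\varphi(c),\psi(c))=0$.

Put $A_\infty=\ell^\infty(A)/c_0(A)$, and let $F(A)=A_\infty\cap A'$ be the central sequence algebra. We use the standard fact that a unital copy of $M_k$ in $\prod B_i/\bigoplus B_i$, with all $B_i$ unital, lifts to a unital copy of $M_k$ in $B_i$ for all large~$i$.

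\subsection{The Jiang--Su algebra and tensorial absorption}

Let $D$ be the Jiang--Su algebra $\Z$ of~\cite{JS}, or a UHF algebra of infinite type. A $C^*$-algebra $A$ is \emph{$D$-stable} if $A\cong A\otimes D$. The universal UHF algebra is denoted by~$\mathcal Q$.

\begin{theorem}[{\cite[Theorem~2.2, Corollary~3.4]{TW1}, \cite[Proposition~2.2]{TW2}, \cite[Theorem~4.6]{HRW}}]\label{thm_absorb}
Let $A$ be unital and separable.
\begin{enumerate}
\item[(1)] If $A$ is $D$-stable, then the embedding $a\mapsto a\otimes1$ of $A$ in $A\otimes D$ is approximately unitarily equivalent to an isomorphism.
\item[(2)] The algebra $A$ is $M_{k^\infty}$-stable if and only if $M_k$ embeds unitally in $F(A)$. It is $\mathcal Q$-stable if and only if this holds for every~$k$.
\item[(3)] If $A$ is an inductive limit of a sequence of separable $D$-stable algebras, or a $C([0,1])$-algebra with $D$-stable fibres, then $A$ is $D$-stable.
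\end{enumerate}
\end{theorem}

For integers or supernatural numbers $p,q$, let
\[
  Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\colon f(0)\in1\otimes M_q,\ f(1)\in M_p\otimes1\}.
\]
The next theorem collects the properties of $\Z$ used below. We denote its unique tracial state by~$\tau$.

\begin{theorem}\label{thm_facts}\
\begin{enumerate}
\item[(1)] \cite[Theorem~2.1]{Ror} For coprime integers $p,q$ there is a unital embedding $Z_{p,q}\to\Z$ under which $\tau$ restricts to the integral of the normalized matrix trace with respect to Lebesgue measure.
\item[(2)] \cite[Theorem~5.2]{JST} Two positive elements of $\Z$ with spectrum $[0,1]$ and the same spectral distribution with respect to $\tau$ are approximately unitarily equivalent.
\item[(3)] \cite[Theorem~3.4]{RW} If $p,q$ are coprime supernatural numbers of infinite type, then $\Z$ is an inductive limit of copies of $Z_{p,q}$.
\item[(4)] \cite{ThW} Every unital separable $\Z$-stable $C^*$-algebra is singly generated.
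\end{enumerate}
\end{theorem}

\section{Dimension drop algebras and test elements}\label{sec_test}

\subsection{Gluing two cones}

Consider the unitized cones over $M_k$ and their intersection, the \emph{dimension drop algebra}:
\begin{gather*}
  I^0=\{f\in C([0,1],M_k)\colon f(0)\in\CC1\},\qquad
  I^1=\{f\in C([0,1],M_k)\colon f(1)\in\CC1\},\\
  I=I^0\cap I^1.
\end{gather*}
The algebra $I$ is the standard tool for detecting $K$-theory modulo~$k$, see~\cite{DL}. We write $t$ for the identity function on $[0,1]$. Let $J\in M_k$ be the nilpotent Jordan block, and put
\begin{equation}\label{eq_g}
  g(t)=\cos(\pi t)\,1+\sin(\pi t)\,J .
\end{equation}

\begin{proposition}\label{prop_gen}
The element $g$ generates $I$ as a unital $C^*$-algebra.
\end{proposition}
\begin{proof}
The irreducible representations of $I$ are the evaluations at points $t\in[0,1]$, of dimension one at the endpoints. They remain irreducible on $C^*(g,1)$, because $J$ generates~$M_k$. They remain pairwise inequivalent, because $g(t)$ has spectrum $\{\cos\pi t\}$. Since $I$ is of type~I, the Stone--Weierstrass theorem \cite[Proposition~11.1.6]{Di} applies.
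\end{proof}

The idea of patching two cones along their common suspension appears in the quasidiagonality theorem of Tikuisis, White and Winter~\cite{TWW}. We need the following exact form of it.

\begin{proposition}\label{prop_glue}
Let $\alpha\colon I^0\to B$ and $\beta\colon I^1\to B$ be unital $*$-homomorphisms that agree on~$I$. Then $M_k$ embeds unitally in~$B$.
\end{proposition}
\begin{proof}
For $x\in M_k$, put $\rho(x)=\alpha(tx)+\beta((1-t)x)$. This map is linear and $*$-preserving, and $\rho(1)=\alpha(t)+\alpha(1-t)=1$. The functions $(1-t)^{1/2}$ and $t(1-t)^{1/2}x$ belong to~$I$. Hence, for $x,y\in M_k$,
\[
  \alpha(tx)\,\beta((1-t)y)=\alpha\bigl(t(1-t)^{1/2}x\bigr)\,\beta\bigl((1-t)^{1/2}y\bigr)=\beta\bigl(t(1-t)xy\bigr).
\]
Taking adjoints gives $\beta((1-t)x)\,\alpha(ty)=\alpha(t(1-t)xy)$. Therefore
\[
  \rho(x)\rho(y)=\alpha\bigl((t^2+t(1-t))xy\bigr)+\beta\bigl((t(1-t)+(1-t)^2)xy\bigr)=\rho(xy).\qedhere
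\]
\end{proof}

\subsection{Test elements in matrix algebras}

For $m\ge1$, define two matrices of size $N=k(m-1)+1$ by
\begin{equation}\label{eq_ab}
  a_m=(1)\oplus\bigoplus_{j=1}^{m-1}g(j/m),\qquad
  b_m=(-1)\oplus\bigoplus_{j=1}^{m-1}g(j/m).
\end{equation}
The first summands have size $1\times1$.

\begin{proposition}\label{prop_lower}
We have $d_k(a_m,b_m)\le\sqrt2\,\pi/m$ and $\inf_m d_1(a_m,b_m)>0$.
\end{proposition}
\begin{proof}
The $k$ scalar summands of $a_m^{(k)}$ form the block $g(0)$, and those of $b_m^{(k)}$ form the block $g(1)$. Thus, up to permutations, there is a matrix $c$ with
\[
  a_m^{(k)}=c\oplus\bigoplus_{j=0}^{m-1}g(j/m),\qquad b_m^{(k)}=c\oplus\bigoplus_{j=1}^{m}g(j/m).
\]
The first claim follows, since $\|g'(t)\|\le\sqrt2\,\pi$.

Define unital $*$-homomorphisms $\alpha_m\colon I^0\to M_N$ and $\beta_m\colon I^1\to M_N$ by
\[
  \alpha_m(f)=f(0)\oplus\bigoplus_{j=1}^{m-1}f(j/m),\qquad \beta_m(f)=f(1)\oplus\bigoplus_{j=1}^{m-1}f(j/m),
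\]
where the endpoint values are read as scalars. Then $a_m=\alpha_m(g)$ and $b_m=\beta_m(g)$. Suppose that $\|v_ia_{m_i}v_i^*-b_{m_i}\|\to0$ for some integers $m_i$ and unitaries $v_i\in M_{N_i}$. The sequences $(\Ad v_i\circ\alpha_{m_i})$ and $(\beta_{m_i})$ induce $*$-homomorphisms to $\prod M_{N_i}/\bigoplus M_{N_i}$ that agree on~$g$, and hence on~$I$. By Proposition~\ref{prop_glue}, $M_k$ embeds unitally in $M_{N_i}$ for large~$i$. This is impossible, because $N_i\equiv1\pmod k$.
\end{proof}

For $k=2$, a determinant argument gives an explicit constant.

\begin{proposition}\label{prop_explicit}
If $k=2$, then $d_1(a_m,b_m)\ge1/20$ for every~$m$.
\end{proposition}
\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a square matrix $c$, put
\[
  x=(c+c^*)/2,\qquad y=(c-c^*)/i,\qquad w=cc^*-c^*c .
\]
Let $P_s(c)$, $0\le s\le3$, be the concatenation of the three paths
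\begin{align*}
  &x\otimes1+i(\cos\phi\; y\otimes1+\sin\phi\; w\otimes\sigma_1),&&\phi\text{ from }0\text{ to }\pi/2,\\
  &x\otimes1+i(\cos\phi\; w\otimes\sigma_1+\sin\phi\; 1\otimes\sigma_2),&&\phi\text{ from }0\text{ to }\pi/2,\\
  &\lambda\, x\otimes1+i\,(1\otimes\sigma_2),&&\lambda\text{ from }1\text{ to }0.
\end{align*}
The third path always consists of invertible matrices. Let $\mathcal O$ be the open set of those $c$ for which every $P_s(c)$ is invertible. For $c\in\mathcal O$, let $q_s(c)$ be the square root of $\det P_s(c)$ that is continuous in $s$ and equals $1$ at $s=3$. Since $P_0(c)=(x+iy)\otimes1$, we obtain a sign
\[
  \varepsilon(c)=\det(x+iy)/q_0(c)\in\{1,-1\}.
\]
It is locally constant on $\mathcal O$, invariant under unitary conjugation, and multiplicative on direct sums. For the $1\times1$ matrices $c=\pm1$, all determinants $\det P_s(c)$ are positive, so $\varepsilon(\pm1)=\pm1$.

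For $c=\cos\theta\,1+\sin\theta\,J$ we have
\[
  x=\cos\theta\,1+\tfrac12\sin\theta\,\sigma_1,\qquad y=\sin\theta\,\sigma_2,\qquad w=\sin^2\theta\,\sigma_3 .
\]
Write the first two paths as $x\otimes1+iQ$. The two terms of $Q$ anticommute, so $Q^2$ is a scalar, and this scalar is at least $\sin^4\theta$. The smallest singular value of $x\otimes 1+iQ$ is therefore at least
\[
  (\cos^2\theta+\sin^4\theta)^{1/2}-\tfrac12\ge\tfrac12(\sqrt3-1)>0.36 .
\]
The same bound holds for $c=\pm1$, and hence for $a_m$ and~$b_m$. In particular, $a_m,b_m\in\mathcal O$ and $\varepsilon(a_m)=-\varepsilon(b_m)$.

We have $\|a_m\|\le\sqrt2$. A perturbation of $a_m$ of norm at most $1/20$ thus changes $x$, $y$, $w$ by at most $0.05$, $0.1$, $0.288$, respectively. It changes the first two paths by at most $0.05+(0.1^2+0.288^2)^{1/2}<0.36$. So the closed ball of radius $1/20$ about $a_m$ lies in~$\mathcal O$, and $\varepsilon$ is constant on it. This ball cannot meet the unitary orbit of~$b_m$.
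\end{proof}

\begin{example}\label{ex_199}
Take $k=2$ and $m=100$ in~\eqref{eq_ab}. The resulting $199\times199$ matrices satisfy
\[
  d_2(a_{100},b_{100})<0.045<0.05\le d_1(a_{100},b_{100}).
\]
This provides the explicit matrices asked for in~\cite{MSZ}.
\end{example}

\subsection{Test elements in the Jiang--Su algebra}

The next construction is a continuous version of~\eqref{eq_ab}, in which the error after amplification disappears.

\begin{proposition}\label{prop_Z}
There are unital $*$-homomorphisms $\alpha\colon I^0\to\Z$ and $\beta\colon I^1\to\Z$ whose restrictions $\varphi=\alpha|_I$ and $\psi=\beta|_I$ satisfy $\varphi^{(k)}\approx\psi^{(k)}$.
\end{proposition}
\begin{proof}
The map $f\mapsto f\otimes1$ embeds $I^0$ unitally in $Z_{k,k+1}$. Let $\alpha$ be its composition with the embedding of Theorem~\ref{thm_facts}\,(1). Then $h=\alpha(t)$ has spectrum $[0,1]$ and Lebesgue distribution. Define $\beta(f)=\alpha(\check f)$, where $\check f(t)=f(1-t)$. For $f\in M_k\otimes C([0,1])$, let $f(h)\in M_k\otimes\Z$ be given by the functional calculus.

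We claim that $\varphi^{(k)}$ is approximately unitarily equivalent to the map $f\mapsto f(h)$ on~$I$. The algebra $M_k\otimes I^0$ consists of the continuous functions $[0,1]\to M_k\otimes M_k$ whose value at $0$ lies in $M_k\otimes1$. For $\eta\in(0,1)$, choose a unitary $u_\eta$ in this algebra with $u_\eta(0)=1$ and with $u_\eta(t)$ equal to the tensor flip for $t\ge\eta$. If $f\in I$, then $f(0)$ is a scalar, so
\[
  \|u_\eta(1\otimes f)u_\eta^*-f\otimes1\|\le2\sup_{t\le\eta}\|f(t)-f(0)\| ,
\]
and the right-hand side tends to zero with~$\eta$. The map $\id\otimes\alpha$ sends $1\otimes f$ to $\varphi^{(k)}(f)$ and $f\otimes1$ to $f(h)$. This proves the claim.

Applying the claim to $\check f$, we see that $\psi^{(k)}$ is approximately unitarily equivalent to $f\mapsto f(1-h)$. Finally, $h$ and $1-h$ are approximately unitarily equivalent by Theorem~\ref{thm_facts}\,(2). Hence so are the maps $f\mapsto f(h)$ and $f\mapsto f(1-h)$.
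\end{proof}

\begin{corollary}\label{cor_free}
Suppose that $A$ contains $\Z$ unitally and passes the test with multiplicity~$k$. Then $A$ contains $M_k$ unitally. In particular, $\Z$ and the reduced free group algebras $C_r^*(\mathbb F_n)$, $2\le n\le\infty$, fail the test for every~$k$.
\end{corollary}
\begin{proof}
We have $d_k(\varphi(g),\psi(g))=0$, so $d_1(\varphi(g),\psi(g))=0$ in~$A$. By Proposition~\ref{prop_gen}, there is a unitary $v\in A_\infty$ such that $\Ad v\circ\alpha$ and $\beta$ agree on~$I$. By Proposition~\ref{prop_glue}, $M_k$ embeds unitally in $A_\infty$, and hence in~$A$.

The algebra $\Z$ embeds unitally in $C_r^*(\mathbb F_\infty)$ by~\cite[Section~6.3]{Rob}, and therefore in each $C_r^*(\mathbb F_n)$. None of these algebras has a nontrivial projection~\cite{JS,PV}.
\end{proof}

\section{Cancellation}\label{sec_cancel}

\subsection{Transfer functions}

Fix $a,b\in M_N$, with real and imaginary parts $a_1,a_2$ and $b_1,b_2$. We let $a$ act on $H=\CC^N$ and $b$ act on a second copy $K$ of~$\CC^N$. On any finite direct sum of copies of $H$ and $K$, let $c_j$ denote the self-adjoint operator that acts as $a_j$ on each copy of $H$ and as $b_j$ on each copy of~$K$.

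\begin{definition}
The \emph{error} of an operator $Y$ between two such sums is
\[
  e(Y)=\|c_1Y-Yc_1\|_1+\|c_2Y-Yc_2\|_1 .
\]
\end{definition}

The error is additive on direct sums and invariant under adjoints. For contractions we have $e(YY')\le e(Y)+e(Y')$. Scalar matrices acting on $H^l$ or on $K^l$ have error zero.

The function $S(z)$ below is the classical transfer function of a unitary colligation, and its unitarity is well known, see~\cite[Chapter~VI]{SNF}. What we need is the estimate for its error. We denote by $\EE_z$ the average over the unit circle.

\begin{proposition}\label{prop_transfer}
Let $L$, $L'$ and $R$ be finite direct sums of copies of $H$ and $K$, and let $W=(W_{pq})_{p,q=1}^2\colon L\oplus R\to L'\oplus R$ be unitary. For all but finitely many $z$ with $|z|=1$, the operator
\[
  S(z)=W_{11}+zW_{12}(1-zW_{22})^{-1}W_{21}\colon L\to L'
\]
is defined and unitary. Moreover, $\EE_zS(z)=W_{11}$ and $\EE_z\,e(S(z))\le e(W)$.
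\end{proposition}
\begin{proof}
Put $G(z)=(1-zW_{22})^{-1}W_{21}$ and $\Psi(z)=\binom{1}{zG(z)}\colon L\to L\oplus R$. Then
\begin{equation}\label{eq_scatter}
  W\Psi=\binom{S}{G}.
\end{equation}
Since $W$ is unitary and $|z|=1$, we get $1+G^*G=S^*S+G^*G$. Thus $S$ is an isometry between spaces of equal dimension, that is, a unitary.

The Taylor coefficients of $G$ are $W_{22}^nW_{21}$. As $W_{21}W_{21}^*=1-W_{22}W_{22}^*$, the sum
\[
  \sum_{n\ge0}W_{22}^nW_{21}W_{21}^*(W_{22}^*)^n
\]
telescopes and is at most~$1$. Hence the rational function $G$ belongs to the Hardy space~$H^2$, with $\EE_z(zG)=0$ and $\EE_zGG^*\le1$. It follows that $\EE_zS=W_{11}$ and $\EE_z\Psi\Psi^*\le1$.

Now consider the self-adjoint operator $\Delta_j=W^*c_jW-c_j$ on $L\oplus R$. By~\eqref{eq_scatter},
\[
  \Psi^*\Delta_j\Psi=(S^*c_jS+G^*c_jG)-(c_j+G^*c_jG)=S^*c_jS-c_j .
\]
Splitting $\Delta_j$ into its positive and negative parts gives $\|\Psi^*\Delta_j\Psi\|_1\le\tr(|\Delta_j|\Psi\Psi^*)$. Therefore
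\[
  \EE_z\|c_jS-Sc_j\|_1\le\tr|\Delta_j|=\|c_jW-Wc_j\|_1 ,
\]
and it remains to sum over~$j$.
\end{proof}

\subsection{Cancellation for matrices}

We regard an operator $T\colon H^k\to K^k$ as a $k\times k$ matrix with entries $T_{pq}\colon H\to K$.

\begin{definition}
The \emph{defect} of a unitary $T\colon H^k\to K^k$ is
\[
  r(T)=\tr(1-T_{11}^*T_{11})=N-\|T_{11}\|_2^2\ge0 .
\]
\end{definition}

The defect vanishes exactly when the entry $T_{11}$ is unitary. The following step reduces the defect by a fixed factor, and increases the error by a fixed factor.

\begin{proposition}\label{prop_step}
Let $U,T\colon H^k\to K^k$ be unitaries. There is a random unitary $T'\colon H^k\to K^k$ such that
\[
  \EE\, r(T')\le\frac k{k+1}\,r(T),\qquad \EE\, e(T')\le k\,e(T)+(k-1)\,e(U).
\]
\end{proposition}
\begin{proof}
Put $X=T_{11}$. Take the direct sum of $k$ copies of $T$, and group together the first coordinates of the copies. This gives a unitary
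\[
  H^k\oplus H^{k(k-1)}\longrightarrow K^k\oplus K^{k(k-1)}
\]
with upper left block $1_k\otimes X$. Compose it with the direct sum of the identity of $K^k$ and $k-1$ copies of~$U^*$. The result is a unitary
\[
  W\colon H^k\oplus H^{k(k-1)}\longrightarrow K^k\oplus H^{k(k-1)}
\]
with $W_{11}=1_k\otimes X$ and $e(W)\le k\,e(T)+(k-1)\,e(U)$. Let $S(z)\colon H^k\to K^k$ be its transfer function, and set
\[
  T'=(v^*\otimes1)\,S(z)\,(v\otimes1),
\]
where $z$ is uniform on the circle and $v\in M_k$ is an independent Haar unitary. Then $e(T')=e(S(z))$, so the bound for the error follows from Proposition~\ref{prop_transfer}.

Write $S(z)=1_k\otimes X+Y(z)$. Since $S(z)$ is unitary and $\EE_zY=0$, we have
\[
  \EE_z\|Y\|_2^2=kN-k\|X\|_2^2=k\,r(T).
\]
The first column $\xi$ of $v$ is uniform on the unit sphere of $\CC^k$. We have $T'_{11}=X+Y_\xi$, where $Y_\xi=\sum_{p,q}\bar\xi_p\xi_qY_{pq}$. The formula for the fourth moments of $\xi$ gives
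\[
  \EE_\xi\|Y_\xi\|_2^2=\frac{\|Y\|_2^2+\bigl\|\sum_pY_{pp}\bigr\|_2^2}{k(k+1)}\ge\frac{\|Y\|_2^2}{k(k+1)} .
\]
The cross term between $X$ and $Y_\xi$ vanishes on averaging over~$z$. Hence
\[
  \EE\|T'_{11}\|_2^2\ge\|X\|_2^2+\frac{r(T)}{k+1},
\]
which is the bound for the defect.
\end{proof}

Once the defect is small, the polar decomposition of $T_{11}$ finishes the job. This is a standard perturbation estimate, and we include its proof.

\begin{proposition}\label{prop_polar}
If $T\colon H^k\to K^k$ is unitary and $r(T)\le1/2$, then $d_1(a,b)\le\sqrt2\,e(T)$.
\end{proposition}
\begin{proof}
Put $X=T_{11}$. The positive operator $1-X^*X$ has trace at most $1/2$, so $|X|\ge1/\sqrt2$. Write $X=V|X|$ with $V$ unitary, and put $E_j=V^*b_jV-a_j$. Then
\[
  V^*(b_jX-Xa_j)=E_j|X|+\bigl(a_j|X|-|X|a_j\bigr),
\]
and the last bracket is skew-adjoint. Adding the adjoint identity gives
\[
  \bigl\|E_j|X|+|X|E_j\bigr\|\le2\|b_jX-Xa_j\| .
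\]
Since $E_j=\int_0^\infty e^{-s|X|}(E_j|X|+|X|E_j)e^{-s|X|}\,ds$, we get $\|E_j\|\le\sqrt2\,\|b_jX-Xa_j\|$. Thus $d_1(a,b)\le\|E_1\|+\|E_2\|\le\sqrt2\,e(X)\le\sqrt2\,e(T)$.
\end{proof}

\begin{theorem}\label{thm_matrix}
Let $\gamma_k=\log k/\log(1+1/k)$. For all $a,b\in M_N$ we have
\[
  d_k(a,b)\le d_1(a,b)\le12k^2N(4N)^{\gamma_k}\,d_k(a,b).
\]
There is $\kappa_k>0$ such that, for every $N\equiv1\pmod k$, the factor $12k^2N(4N)^{\gamma_k}$ cannot be replaced by any number smaller than~$\kappa_kN$.
\end{theorem}
\begin{proof}
Let $\delta>d_k(a,b)$, and choose a unitary $U\colon H^k\to K^k$ with $\|U^*b^{(k)}U-a^{(k)}\|\le\delta$. Then $e(U)\le\eta$, where $\eta=2kN\delta$. Put $\theta=k/(k+1)$. For a unitary $T\colon H^k\to K^k$ and $n\ge0$, define
\[
  \Phi_n(T)=\frac{r(T)}{N\theta^n}+\frac{e(T)+\eta}{2k^n\eta}.
\]
We have $\Phi_0(U)\le2$, and Proposition~\ref{prop_step} gives $\EE\,\Phi_{n+1}(T')\le\Phi_n(T)$. By induction, for every $n$ there is a unitary $T_n$ with $\Phi_n(T_n)\le2$. In particular,
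\[
  r(T_n)\le2N\theta^n,\qquad e(T_n)\le4k^n\eta .
\]
Take $n=\lceil\log(4N)/\log(1+1/k)\rceil$. Then $r(T_n)\le1/2$ and $k^n\le k(4N)^{\gamma_k}$. By Proposition~\ref{prop_polar},
\[
  d_1(a,b)\le4\sqrt2\,k^n\eta\le8\sqrt2\,k^2N(4N)^{\gamma_k}\delta .
\]
Letting $\delta$ decrease to $d_k(a,b)$ proves the inequality. The last statement follows from Proposition~\ref{prop_lower}, since $m\ge N/k$ in~\eqref{eq_ab}.
\end{proof}

We have $\gamma_2<1.71$. Together with Proposition~\ref{prop_explicit}, this gives the following bounds for doubling.

\begin{corollary}
For all $N$ we have $\Lambda_2(N)\le520\,N^{2.71}$. For odd $N$ we have $\Lambda_2(N)\ge N/180$.
\end{corollary}

\subsection{Cancellation for $\Z$-stable algebras}

We now make the test elements of Proposition~\ref{prop_Z} central. The copy of $M_k$ produced by gluing is then central as well.

\begin{proposition}\label{prop_central}
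Let $A$ be unital, separable and $\Z$-stable. There are $a,b\in A$ with $d_k(a,b)=0$ and with the following property: if $d_l(a,b)=0$ for some $l\ge1$, then $M_k$ embeds unitally in $M_l\otimes F(A)$.
\end{proposition}
\begin{proof}
It suffices to find such elements in $B=A\otimes\Z\cong A$. The algebra $A\otimes I$ is unital, separable and $\Z$-stable, so it has a generator $x$ by Theorem~\ref{thm_facts}\,(4). With the maps of Proposition~\ref{prop_Z}, put
\[
  a=(\id_A\otimes\varphi)(x),\qquad b=(\id_A\otimes\psi)(x).
\]
Since $\varphi^{(k)}\approx\psi^{(k)}$, we have $d_k(a,b)=0$.

Suppose that $d_l(a,b)=0$. As $x$ is a generator, there is a unitary $v\in M_l\otimes B_\infty$ with
\[
  v\,\bigl(y\otimes\varphi(f)\bigr)^{(l)}\,v^*=\bigl(y\otimes\psi(f)\bigr)^{(l)}\qquad\text{for all }y\in A,\ f\in I.
\]
Taking $f=1$ shows that $v\in M_l\otimes C$, where $C=B_\infty\cap(A\otimes1)'$. The algebra $C$ also contains $1\otimes\Z$, so we may regard $\alpha$ and $\beta$ as maps to~$C$. Taking $y=1$ shows that $\Ad v\circ\alpha^{(l)}$ and $\beta^{(l)}$ agree on~$I$. By Proposition~\ref{prop_glue}, $M_k$ embeds unitally in $M_l\otimes C$.

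By Theorem~\ref{thm_absorb}\,(1), some unitary of $B_\infty$ conjugates $A\otimes1$ onto~$B$. It conjugates $C$ onto $F(B)\cong F(A)$, which completes the proof.
\end{proof}

The implication (c)$\Rightarrow$(b) in the next theorem is due to Marcoux, Sarkowicz and Zhang~\cite{MSZ}. We include a proof for completeness.

\begin{theorem}\label{thm_Z}
Let $A$ be a unital separable $\Z$-stable $C^*$-algebra and let $k\ge2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ passes the test with multiplicity $k$;
\item[(b)] $d_k(a,b)=d_1(a,b)$ for all $a,b\in A$;
\item[(c)] $A\cong A\otimes M_{k^\infty}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies~(a). If (a) holds, then Proposition~\ref{prop_central} with $l=1$ gives a unital copy of $M_k$ in $F(A)$. This implies (c), by Theorem~\ref{thm_absorb}\,(2).

Assume~(c). Any two unital $*$-homomorphisms $M_{k^\infty}\to M_k\otimes M_{k^\infty}$ are approximately unitarily equivalent, and there is an isomorphism among them. Tensoring with $\id_A$, we find that the map $A\to M_k(A)$, $a\mapsto a^{(k)}$, is approximately unitarily equivalent to an isomorphism~$\vartheta$. Hence $d_k(a,b)$ is the distance between the unitary orbits of $\vartheta(a)$ and $\vartheta(b)$, which is $d_1(a,b)$.
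\end{proof}

\begin{example}
The CAR algebra $M_{2^\infty}$ passes the test with multiplicity $k$ exactly when $k$ is a power of~$2$. If $A$ is as in Theorem~\ref{thm_Z} and multiplication by $k$ is not bijective on $K_*(A)$, then $A$ fails the test. Thus $\mathcal O_\infty$ and the irrational rotation algebras fail it for every~$k$. The hypothesis of $\Z$-stability cannot be dropped: by Theorem~\ref{thm_matrix}, $M_N$ satisfies (a), although it does not satisfy~(c).
\end{example}

The same test elements also settle the monotonicity question.

\begin{corollary}\label{cor_mono}
Let $A$ be unital, separable and $\Z$-stable. The sequence $\bigl(d_l(a,b)\bigr)_{l\ge1}$ is non-increasing for all $a,b\in A$ if and only if $A\cong A\otimes\mathcal Q$. In that case the sequence is constant.
\end{corollary}
\begin{proof}
If $A$ is $\mathcal Q$-stable, then $d_l=d_1$ for all $l$ by Theorem~\ref{thm_Z}.

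Conversely, assume monotonicity and fix $k\ge2$. The elements of Proposition~\ref{prop_central} satisfy $d_l(a,b)=0$ for $l=k+1$ and $l=k+2$. For these two values, $M_k$ embeds unitally in $M_l\otimes F(A)$. The latter algebra maps unitally to $F(A\otimes M_{l^\infty})$, by sending $M_l$ to successive tensor factors of $M_{l^\infty}$. So $A\otimes M_{l^\infty}$ is $M_{k^\infty}$-stable.

Put $p=(k+1)^\infty$ and $q=(k+2)^\infty$. These supernatural numbers are coprime. The $C([0,1])$-algebra $A\otimes Z_{p,q}$ has fibres $A\otimes M_q$, $A\otimes M_p\otimes M_q$ and $A\otimes M_p$, all of which are $M_{k^\infty}$-stable. By Theorem~\ref{thm_absorb}\,(3), it is $M_{k^\infty}$-stable itself. By Theorem~\ref{thm_facts}\,(3), the algebra $A\cong A\otimes\Z$ is an inductive limit of copies of $A\otimes Z_{p,q}$, so it is also $M_{k^\infty}$-stable. Since $k$ was arbitrary, $A$ is $\mathcal Q$-stable.
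\end{proof}

\begin{thebibliography}{MRTZ}

\bibitem[Ao]{Ao} M.~A. Aouichaoui. Similarity cancellation and primitive operator roots. arXiv:2611.01298.

\bibitem[Az]{Az} E.~A. Azoff. Test problems for operator algebras. \emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem[DL]{DL} M.~Dadarlat and T.~A. Loring. Classifying $C^*$-algebras via ordered, mod-$p$ $K$-theory. \emph{Math. Ann.} 305, 1996.

\bibitem[Di]{Di} J.~Dixmier. \emph{$C^*$-algebras}. North-Holland, 1977.

\bibitem[HRW]{HRW} I.~Hirshberg, M.~R{\o}rdam and W.~Winter. $C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras. \emph{Math. Ann.} 339, 2007.

\bibitem[JS]{JS} X.~Jiang and H.~Su. On a simple unital projectionless $C^*$-algebra. \emph{Amer. J. Math.} 121, 1999.

\bibitem[JST]{JST} B.~Jacelon, K.~R. Strung and A.~S. Toms. Unitary orbits of self-adjoint operators in simple $\Z$-stable $C^*$-algebras. \emph{J. Funct. Anal.} 269, 2015.

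\bibitem[Ka]{Ka} I.~Kaplansky. \emph{Infinite abelian groups}. University of Michigan Press, 1954.

\bibitem[KS]{KS} R.~V. Kadison and I.~M. Singer. Three test problems in operator theory. \emph{Pacific J. Math.} 7, 1957.

\bibitem[MRTZ]{MRTZ} L.~W. Marcoux, H.~Radjavi, S.~Troscheit and Y.~Zhang. Stability relations for Hilbert space operators and a problem of Kaplansky. arXiv:2306.11202.

\bibitem[MSZ]{MSZ} L.~W. Marcoux, P.~Sarkowicz and Y.~Zhang. Kaplansky's problem and unitary orbits in matrix amplifications. arXiv:2508.13834.

\bibitem[MZ]{MZ} L.~W. Marcoux and Y.~Zhang. On Specht's theorem in UHF $C^*$-algebras. \emph{J. Funct. Anal.} 280, 2021.

\bibitem[PV]{PV} M.~Pimsner and D.~Voiculescu. $K$-groups of reduced crossed products by free groups. \emph{J. Operator Theory} 8, 1982.

\bibitem[Rob]{Rob} L.~Robert. Classification of inductive limits of 1-dimensional NCCW complexes. \emph{Adv. Math.} 231, 2012.

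\bibitem[R{\o}r]{Ror} M.~R{\o}rdam. The stable and the real rank of $\Z$-absorbing $C^*$-algebras. \emph{Internat. J. Math.} 15, 2004.

\bibitem[RW]{RW} M.~R{\o}rdam and W.~Winter. The Jiang--Su algebra revisited. \emph{J. Reine Angew. Math.} 642, 2010.

\bibitem[SNF]{SNF} B.~Sz.-Nagy and C.~Foia\c{s}. \emph{Harmonic analysis of operators on Hilbert space}. North-Holland, 1970.

\bibitem[ThW]{ThW} H.~Thiel and W.~Winter. The generator problem for $\Z$-stable $C^*$-algebras. \emph{Trans. Amer. Math. Soc.} 366, 2014.

\bibitem[TW1]{TW1} A.~S. Toms and W.~Winter. Strongly self-absorbing $C^*$-algebras. \emph{Trans. Amer. Math. Soc.} 359, 2007.

\bibitem[TW2]{TW2} A.~S. Toms and W.~Winter. $\Z$-stable ASH algebras. \emph{Canad. J. Math.} 60, 2008.

\bibitem[TWW]{TWW} A.~Tikuisis, S.~White and W.~Winter. Quasidiagonality of nuclear $C^*$-algebras. \emph{Ann. of Math. (2)} 185, 2017.

\end{thebibliography}

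\end{document}
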